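\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}[lemma]{Problem}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sE}{\mathsf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}}

\begin{document}
\title[Mild obstacles: the population and its mean]{Branching Brownian motion with mild Poissonian obstacles: how close is the population to its mean?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the total mass of a branching Brownian motion among mild Poissonian obstacles with its quenched mean. The logarithm of their ratio is known to be $o(t(\log t)^{-2/d})$. We show that it is at most $t(\log t)^{-2-4/d+o(1)}$ in absolute value, almost surely and in every dimension, and that the exponent $2+4/d$ is optimal. We also find a sharp phase transition: on one side of an explicit condition on Lyapunov exponents this order is attained, and on the other side the logarithm is at most a power of $\log t$. If the obstacles cover less than half of space, the ratio is bounded away from zero and infinity. It never converges to a nonzero limit.
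\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Model.}
Fix $d\ge1$ and $\nu,a,\beta>0$. Under $\bP$, let $\omega$ be a Poisson point process on $\mathbb R^d$ with intensity $\nu$. Let $K$ be the union of the closed balls of radius $a$ around its points, and put
$$V=\beta1_K,\qquad \kappa=\bP(0\in K).$$
Given $\omega$, let $Z$ be the dyadic branching Brownian motion (BBM) with branching rate $\beta1_{K^c}$. Its law is $P^\omega_x$ when it starts from one particle at $x$, and $P^\omega=P_0^\omega$. Its total mass is $|Z_t|$. ``Almost surely'' means $P^\omega$-almost surely for $\bP$-almost every $\omega$.

Let $W$ be a Brownian motion with laws $\PP_x$, let $T_O$ be its exit time from $O$, and write $\int_0^tq$ for $\int_0^tq(W_s)\,ds$. The first moment formula reads
$$m(t,x):=E_x^\omega|Z_t|=e^{\beta t}u(t,x),\qquad u(t,x):=\EE_xe^{-\int_0^tV}.$$
This paper is about the ratio
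$$U_t:=|Z_t|/E^\omega|Z_t|.$$

\subsection{Motivation.}
The model was introduced by Engl\"ander \cite{E05}. From Sznitman's theory \cite[Theorem 4.5.1]{Sz98} he deduced that, for almost every $\omega$,
\begin{equation}\label{mean}
\log m(t,0)=\beta t-(c(d,\nu)+o(1))\,t(\log t)^{-2/d},
\end{equation}
with an explicit $c(d,\nu)>0$. His main theorem says that for $d\le2$,
\begin{equation}\label{known}
\log U_t=o\big(t(\log t)^{-2/d}\big)
\end{equation}
in $P^\omega$-probability. In \cite{E08} he treated all $d$, with a positive branching rate inside $K$. The best result known to us is due to \"Oz \cite[Theorem 1]{Oz}: \eqref{known} holds almost surely for all $d$, whether or not branching in $K$ is completely suppressed.

As \"Oz points out, the $o(1)$ in \eqref{mean} is an obstacle to a finer explicit formula for $\log|Z_t|$. We avoid it by comparing $|Z_t|$ with the exact mean. Two questions then arise.
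\begin{enumerate}
\item What is the true order of $\log U_t$?
\item Is the population asymptotically a random multiple of its mean? This is the strongest reading of a problem posed in \cite{E05}.
\end{enumerate}
For unbounded, heavy-tailed branching rates, Ortgiese and Roberts \cite{OR} showed that the population and its mean are governed by different mechanisms. In our bounded environment the answer depends on the parameters.

\subsection{The error term in the quenched law of large numbers}
\begin{theorem}[Quenched global growth]\label{T1}
For all $d,\nu,a,\beta$ there is a constant $C$ such that almost surely, for all large $t$,
$$-C\,\frac{t\,(\log\log t)^2}{(\log t)^{2+4/d}}\le\log U_t\le3\log t .$$
\end{theorem}

\subsection{A phase transition}
For a bounded function $q$ put
$$g_q(x,y)=\int_0^\infty\EE_x\big[e^{-\int_0^sq};\,W_s\in B(y,1)\big]ds,\qquad g_q(y)=g_q(0,y).$$
For $M\ge a$, let $f_M$ be the indicator of the closed $M$-neighborhood $K_M$ of $\omega$. For $q=V-\delta f_M+\lambda$ with small $\delta,\lambda\ge0$, the Lyapunov exponent
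$$\alpha(q)=-\lim_{|y|\to\infty}|y|^{-1}\log g_q(y)$$
exists and is deterministic and concave in $q$ (Section \ref{cross}). Set $\alpha=\alpha(V)$ and
$$\tau_-=\lim_{\lambda\downarrow0}\frac{\alpha(V+\lambda)-\alpha}{\lambda},\qquad
\tau_M=\lim_{\delta\downarrow0}\frac{\alpha-\alpha(V-\delta f_M)}{\delta},\qquad\tau_+=\lim_{M\uparrow\infty}\tau_M .$$
Thus $\tau_\pm$ are the two one-sided derivatives of the exponent when a constant is added to $V$. The truncation is needed because $g_{V-\delta}\equiv\infty$.

\begin{theorem}[Phase transition]\label{T2}
Let $d\ge1$.
\begin{itemize}
\item[(i)] If $\beta\tau_+>\alpha$, there is a $C$ such that almost surely $|\log U_t|\le(\log t)^C$ for all large $t$.
\item[(ii)] If $\beta\tau_+<\alpha$, then for every $\eps>0$,
$$\log U_t\le-t(\log t)^{-2-4/d-\eps}$$
with $\bP\otimes P^\omega$-probability tending to one. Moreover, almost surely $\log U_t\le-t(\log t)^{-2-5/d-\eps}$ for all large $t$.
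\end{itemize}
\end{theorem}

In case (ii), Theorems \ref{T1} and \ref{T2} give $-\log U_t=t(\log t)^{-2-4/d+o(1)}$ in probability.

\begin{theorem}[Random multiple of the mean]\label{T3}
Let $d\ge1$.
\begin{itemize}
\item[(i)] If $\beta\tau_->\alpha$, then almost surely $0<\liminf U_t\le\limsup U_t<\infty$.
\item[(ii)] For all parameters and almost every $\omega$, the only possible limit of $U_t$ in $P^\omega$-probability is zero.
\end{itemize}
\end{theorem}

Both phases occur in every dimension.

\begin{proposition}\label{P}
We have $0<\alpha\le\sqrt{2\beta\kappa}$ and $1/\alpha\le\tau_-\le\tau_+<\infty$. If $d=1$, then $\tau_-=\tau_+$. For fixed $d,a,\beta$, we have $\beta\tau_+/\alpha\to1/2$ as $\nu\to\infty$.
\end{proposition}

In particular $\beta\tau_-/\alpha\ge1/(2\kappa)$. So the population has the order of its mean whenever the obstacles cover less than half of space. For large $\nu$ we are in case (ii) of Theorem \ref{T2}, so the exponent $2+4/d$ in Theorem \ref{T1} cannot be improved.

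\begin{remark}[Interpretation]\rm
The following picture is heuristic. The mean comes from paths that travel to a very good clearing at distance $L\approx t(\log t)^{-1-2/d}$. The trip has weight $e^{-\alpha L}$ and lasts a time $\tau_\pm L$, during which branching supplies a factor $e^{\beta\tau_\pm L}$. If the product is small, no actual particle makes the trip on schedule. The population must first breed for a time of order $L$ in a nearer clearing, where the growth rate is lower by about $(\log t)^{-1-2/d}$. This explains the exponent. The criterion resembles the one for additive martingales of branching random walks \cite{Bi}.
\end{remark}

\subsection{Outline}
Section 2 lists what remains open. Section 3 contains preparatory estimates, and Section 4 the proofs of the theorems. Proposition \ref{P} is proved in the appendix.

\section{Further problems}
\begin{problem}\rm
Is $\tau_-=\tau_+$ for $d\ge2$? We have not proved this. If it holds, then outside the critical case the population has the order of its mean exactly when $\beta\tau_+>\alpha$, as it does for $d=1$.
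\end{problem}
\begin{problem}\rm
What happens when $\beta\tau_+=\alpha$? Here we have only Theorems \ref{T1} and \ref{T3}(ii). We also do not know whether $\beta\tau_+-\alpha$ changes sign only once as $\nu$ grows, or the correct power of $\log\log t$ in Theorem \ref{T1}.
\end{problem}

\section{Preparations}
Constants $c,C>0$ may change from line to line. They may depend on $d,\nu,a,\beta$ and on parameters already fixed.

\subsection{Harnack inequalities and moments}
A \emph{potential} is a measurable $q$ with $|q|\le\beta+2$. Let $p_q$ be the heat kernel of $\frac12\Delta-q$, let $p=p_V$, and let $\cE_q(\phi)=\frac12\int|\nabla\phi|^2+\int q\phi^2$. Up to a factor $e^{\pm(\beta+2)s}$, the kernel $p_q(s,\cdot,\cdot)$ is Gaussian. Comparing Gaussians at $s=1$ and using the semigroup property gives
\begin{equation}\label{H}
p_q(s,x,\cdot)\le Cp_q(s',x',\cdot)\qquad(s\ge1,\ 1\le s'-s\le2,\ |x-x'|\le2\sqrt d).
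\end{equation}
As $u$ decreases in time, it follows that
\begin{equation}\label{Lip}
u(s,x)\le e^{C(1+|x-y|+|s-t|)}u(t,y).
\end{equation}
Both $|Z_t|$ and $m(t,x)$ are nondecreasing in $t$, and $m(t+s,x)\le e^{\beta s}m(t,x)$. So the bounds on $U_t$ need only be proved for integer $t$.

For a unit ball or unit cube $B$, let $h_q^B(x)=\int_0^\infty\int_Bp_q(s,x,z)\,dz\,ds$ and $\Gamma_q(B)=\sup_Bh_q^B$. By \eqref{H}, and the Gaussian bounds for $s\le1$, we have the Harnack inequality $h_q^B(x)\le Ch_q^B(x')$ for $|x-x'|\le2\sqrt d$. By symmetry, $\log g_q(x,y)$ changes by at most $C(1+r)$ when either argument moves by $r$. Also $g_q(y,y)\ge c$, so $g_q(y)\ge e^{-C(1+|y|)}$. These constants depend only on $d$ and $\beta$. From \eqref{H} and the strong Markov property, for $s,L\ge1$ and $0\le\lambda\le1$,
\begin{equation}\label{pg}
p(s,0,y)\le Ce^{\lambda s}g_{V+\lambda}(y),\qquad
\EE_xe^{-\int_0^{T_{B(x,L)}}q}\le CL^d\max_{|y-x|=L}g_q(x,y).
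\end{equation}

Since $\int_Bh_q^B=\sup_\phi(2\int_B\phi-\cE_q(\phi))$, the Harnack inequality gives
\begin{equation}\label{Gam}
\cE_q(\phi)\ge k\int_B\phi^2\ \text{ for all }\phi\quad\Longrightarrow\quad\Gamma_q(B)\le C/k .
\end{equation}
Put $\xi(B)=1+\operatorname{dist}(B,\omega)$. Cover $B$ by balls of radius $a$ and translate each onto the nearest obstacle. This gives
\begin{equation}\label{xi}
\int_B\phi^2\le C(d,a,\beta)\,\xi(B)^2\,\cE_V(\phi).
\end{equation}
By Borel--Cantelli, $\xi(B)\le C\log n$ for all $B$ within distance $n$ of the origin, once $n$ is large.

If $Z$ is killed on leaving an open set and $S_t$ is its mean semigroup, the standard second moment formula gives, for $f\ge0$,
\begin{equation}\label{2nd}
E_x^\omega\langle Z_t,f\rangle^2\le S_tf(x)\Big(\|f\|_\infty+2\beta\int_0^t\|S_sf\|_\infty ds\Big).
\end{equation}

We also need the annealed bound
\begin{equation}\label{ann}
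\bE\,\EE_0e^{-\int_0^{T_{B(0,r)}}V}\le Ce^{-cr}.
\end{equation}
To see it, let $x_j$ be the first point of the path at distance $2aj$ from $0$. The balls $B(x_j,a/2)$ are disjoint, so they contain Poisson points independently. If one does, then $V=\beta$ until the path leaves it. The times needed to leave these balls are i.i.d.

\begin{lemma}[Local growth]\label{local}
There is a $c>0$ such that almost surely $Z_n(B(0,1))\ge e^{cn}$ for all large integers $n$.
\end{lemma}
\noindent{\bf Proof.} Choose $r$ and an integer $T$ with the following property. A free BBM killed outside $B(0,r)$, started anywhere in $B(0,1)$, has on average at least $4$ particles in $B(0,1)$ at time $T$. By Chebyshev's inequality, $j$ such particles produce at least $2j$ with probability at least $1-C/j$. So with positive probability one particle produces at least $2^k$ at time $kT$, for every $k$.

Follow one line of descent $W$ of $Z$. The events $\{B(W_n,r)\cap K=\emptyset\}$ have the same positive annealed probability and are asymptotically independent at distant times. Hence infinitely many occur. By L\'evy's zero--one law, the growth just described almost surely starts at one of these times, say $n_0$, around some point $x_0$. For $1\le i\le T$, each of the $2^k$ particles present at time $n_0+kT$ has a descendant in $B(0,1)$ a time $i$ later with probability at least $c(x_0)$, independently of the others. Chebyshev's inequality and Borel--Cantelli finish the proof. \hfill$\blacksquare$

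\subsection{Principal eigenvalues}
Throughout, $N$ is a large power of $2$, and
$$\ell=\log N,\qquad\rho=\ell^{1/d},\qquad R=\rho(\log\ell)^2,\qquad h=\ell^{-10}.$$
Let $\lambda(O)$ be the principal Dirichlet eigenvalue of $-\frac12\Delta+V$ on $O$, and let $\Lambda(r)=\lambda(B(0,r))$. Put $u_O(s,x)=\EE_x[e^{-\int_0^sV};T_O>s]$. For open $O\subset B(0,3N)$, the spectral theorem and the bound $p(1,\cdot,\cdot)\le C$ give
\begin{equation}\label{S}
\begin{aligned}
u_O(s,x)&\le N^Ce^{-\mu s}&&\text{if }\mu\le\lambda(O)\wedge1,\\
\EE_xe^{-\int_0^{T_O}(V-\mu)}&\le N^C&&\text{if }0\le\mu\le(\lambda(O)\wedge1)-h .
\end{aligned}
\end{equation}
The second line follows from the first by writing $e^{\mu T}=1+\mu\int_0^Te^{\mu s}ds$. Also $\PP_x(T_{B(0,3N)}\le N)\le e^{-cN}$ for $|x|\le2N$.

Let $\cQ$ be the family of open cubes of side $R$ centered on $\frac R2\mathbb Z^d$. Let $Q_0$ be the one centered at $0$, and put $F(\lambda)=\bP(\lambda(Q_0)\le\lambda)$. A ball of radius $c\rho$ avoids $K$ with probability at least $N^{-1/2}$. So $F(\lambda_*)\ge N^{-1/2}$ for some $\lambda_*=C\rho^{-2}$.

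Call a cube $Q$ of side $b$ \emph{sparse} if $|K\cap Q|<\kappa b^d/2$. For large $b$ this has probability at most $e^{-cb^d}$, by Hoeffding's inequality and finite range dependence. On a cube that is not sparse, the Poincar\'e inequality gives
\begin{equation}\label{Po}
\int_Q\phi^2\le Cb^2\int_Q|\nabla\phi|^2+C\int_{Q\cap K}\phi^2 .
\end{equation}
Tile space by cubes of side $b=c_0\rho$, with $c_0$ so small that
\begin{equation}\label{four}
\cE_V(\phi)\ge cb^{-2}\|\phi\|^2\ge4\lambda_*\|\phi\|^2\quad\text{if $\phi$ vanishes on all sparse tiles.}
\end{equation}

\begin{lemma}\label{env}
There are $\eta\in(0,1/2)$ and $k_0$ such that the following hold almost surely for all large $N$.
\begin{itemize}
\item[(a)] Each ball of radius $N^\eta$ centered in $B(0,4N)$ meets at most $k_0$ sparse tiles. Also $\Lambda(3N)\ge c\rho^{-2}$.
\item[(b)] If $O\subset B(0,3N)$ is open and $\lambda(O)\le2\lambda_*$, then $\lambda(O\cap Q)\le\lambda(O)+h$ for some $Q\in\cQ$.
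\item[(c)] If $0\le\mu\le\lambda_*\wedge(\Lambda(3N)-h)$, $|z|\le N$ and $N^\eta\le L\le N$, then
$$\EE_z\exp\Big(-\int_0^{T_{B(z,L)}}(V-\mu)\Big)\le N^Ce^{-cL}.$$
\end{itemize}
\end{lemma}
\noindent{\bf Proof.} (a) Choose $\eta$ so that a tile is sparse with probability at most $N^{-2\eta d}$. Non-adjacent tiles are independent, so for large $k_0$ the first claim fails with probability at most $1/N$. For the second, use \eqref{Po} with a tiling of side $C\rho$. With probability at least $1-1/N$, no sparse cube of that tiling meets $B(0,3N)$.

(b) Let $\phi$ be a normalized principal eigenfunction on $O$. For Lipschitz $\chi$,
\begin{equation}\label{gs}
\cE_V(\chi\phi)-\lambda(O)\|\chi\phi\|^2=\tfrac12\int|\nabla\chi|^2\phi^2 .
\end{equation}
Let $S$ be the union of the sparse tiles meeting $O$. Let $m_j$ be the integral of $\phi^2$ over $\{\operatorname{dist}(\cdot,S)>jb\}$. Let $\chi_j$ increase linearly from $0$ to $1$ as the distance to $S$ goes from $jb$ to $(j+1)b$. By \eqref{four} and \eqref{gs}, $m_{j+1}\le C(m_j-m_{j+1})$, so $m_j\le e^{-cj}$.

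Take $j=\lfloor(\log\ell)^{3/2}\rfloor$. By \eqref{gs}, the Rayleigh quotient of $(1-\chi_j)\phi$ is at most $\lambda(O)+h$. The same is true of its restriction to some component of the $(j+1)b$-neighborhood of $S$. By (a), this component has diameter at most $Ck_0jb<R/2$, so it lies in a cube of $\cQ$.

(c) Let $r=N^\eta/(6k_0+6)$. By \eqref{ann}, Markov's inequality, the elliptic Harnack inequality and Borel--Cantelli, $\EE_y\exp(-\int_0^{T_{B(y,r)}}V)\le e^{-cr}$ for all $|y|\le3N$.

Let $|x|\le2N$ and split $B(x,N^\eta)$ into $2k_0+2$ shells of width $3r$. One of them meets no sparse tile. For $y$ on its middle sphere, $\lambda(B(y,r))\ge4\lambda_*$. Write $V-\mu=\frac12V+\frac12(V-2\mu)$. Then Cauchy--Schwarz and \eqref{S} give
$$\EE_y\exp\Big(-\int_0^{T_{B(y,r)}}(V-\mu)\Big)\le N^Ce^{-cr}.$$
Using \eqref{S} before and after this part of the path, we get
$$\EE_x\exp\Big(-\int_0^{T_{B(x,N^\eta)}}(V-\mu)\Big)\le e^{-cN^\eta}.$$
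Iterate $\lfloor L/N^\eta\rfloor$ times and use \eqref{S} once more. \hfill$\blacksquare$

\medskip
The next lemma controls the spacing of low eigenvalues without locating them. Regularity of eigenvalue tails plays a similar role in the work of Ding and Xu \cite{DX}.

\begin{lemma}\label{reg}
\begin{itemize}
\item[(a)] $F((1+C/k)\lambda)\ge F(\lambda)^{1-1/k}$ for all $\lambda>0$ and integers $k\ge2$.
\item[(b)] If $\lambda\le\lambda_*$ and $F(\lambda)\ge N^{-d}$, then $\bP(\lambda(2Q_0)\le\lambda-c\rho^{-2}R^{-d})\ge cF(\lambda)$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof.} (a) Write $\omega$ as a sum of $k$ independent Poisson processes of intensity $\nu/k$. Let $A_i$ be the event that $\lambda(Q_0)\le\lambda$ after the $i$th one is deleted. Then $\{\lambda(Q_0)\le\lambda\}\subset\bigcap A_i$. Finner's inequality \cite{Fi} gives $\bP(\bigcap A_i)\le\prod\bP(A_i)^{1/(k-1)}$ whenever each $A_i$ does not depend on the $i$th of $k$ independent variables. So a process $\omega'$ of intensity $(1-1/k)\nu$ has $\lambda(Q_0)\le\lambda$ with probability at least $F(\lambda)^{1-1/k}$.

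Let $\phi$ be its normalized eigenfunction, and let $s=(1-1/k)^{1/d}$. Then $s\omega'$ has intensity $\nu$. In this environment the Rayleigh quotient of $\phi(\cdot/s)$ is
\begin{equation}\label{ray}
\tfrac12s^{-2}\int|\nabla\phi|^2+\beta\int_{\operatorname{dist}(\cdot,\omega')\le a/s}\phi^2 .
\end{equation}
Let $x=x_i+re$ lie in the Voronoi cell of $x_i\in\omega'$, with $|e|=1$ and $a<r\le a/s$. The segment $[x_i,x]$ lies in that cell, and
$$\phi(x)^2\le C\int_{a/2}^a\phi(x_i+r'e)^2dr'+C\int_{a/2}^r|\nabla\phi(x_i+r'e)|^2dr'.$$
Integrate over $r$ and $e$, and sum over $i$. The integral of $\phi^2$ over $\{a<\operatorname{dist}(\cdot,\omega')\le a/s\}$ is then at most $C\lambda/k$. So \eqref{ray} is at most $(1+C/k)\lambda$.

(b) Obtain $\omega'$ by adding to $\omega$ an independent process of intensity $\nu R^{-d}$. With probability at least $c$, no added point is within distance $a$ of $Q_0$. Let $s=(1+R^{-d})^{1/d}$, so that $s\omega'$ has intensity $\nu$. Let $\phi$ be the normalized eigenfunction for $\omega$, and suppose $\lambda(Q_0)\le\lambda$. Then \eqref{ray} is at most $\lambda-cR^{-d}\int|\nabla\phi|^2$.

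Outside an event of probability $N^{-2d}$, $Q_0$ meets no sparse cube of a tiling of side $C\rho$. Then \eqref{Po} gives $1\le C\rho^2\int|\nabla\phi|^2+C\lambda_*$, so $\int|\nabla\phi|^2\ge c\rho^{-2}$. \hfill$\blacksquare$

\subsection{Crossings}\label{cross}
There is $\delta_M=\delta_M(d,a,\beta)\in(0,1)$ with $1-u(1,\cdot)\ge2\delta_Mf_M$. The Green operator of $V$ maps $1-u(1,\cdot)$ to $\int_0^\infty(u(s,\cdot)-u(s+1,\cdot))\,ds\le1$. Hence Khas'minskii's lemma and the Schur test give, for $0\le\delta\le\delta_M$ and every stopping time $S$,
\begin{equation}\label{Kh}
\EE_x\big[e^{-\int_0^S(V-\delta f_M)};S<\infty\big]\le2,\qquad 2\delta_M\int f_M\phi^2\le\cE_V(\phi).
\end{equation}

Let $q=V-\delta f_M+\lambda$ with $0\le\delta\le\delta_M$ and $0\le\lambda\le1$. Then $\Gamma_q(B)\le C\xi(B)^2$ by \eqref{Gam}, \eqref{xi} and \eqref{Kh}. Let $H$ be the hitting time of $\bar B(y,1)$. By the Harnack inequality,
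$$e_q(x,y):=\EE_x[e^{-\int_0^Hq};H<\infty]\asymp g_q(x,y)/g_q(y,y),\qquad e_q(x,z)\ge c\,e_q(x,y)e_q(y,z).$$
As in \cite[Chapter 5]{Sz98}, the subadditive ergodic theorem, isotropy and the Lipschitz bound on $\log g_q$ now show that $\alpha(q)\ge0$ exists, almost surely and in $L^1$. It is concave by H\"older's inequality.

An \emph{animal} is a finite connected family $A$ of closed unit lattice cubes, one of which contains $0$. The following bound is of a standard type; see \cite{Ma}.

\begin{lemma}\label{animal}
\begin{itemize}
\item[(a)] Mark cubes in a $k$-dependent way, each with probability at most $\pi\in(0,1]$. With probability at least $1-(Ck)^dn^{-3}$, every animal of size $n$ has at most $(Ck)^d(n\pi^{1/d}+\log n)$ marked cubes.
\item[(b)] For each $M$, almost surely all large animals satisfy
$$\sum_{B\in A,\,B\not\subset K_M}\xi(B)^2\le\eps_M|A|.$$
Here $\eps_M>0$, $\eps_M\to0$ as $M\to\infty$, and $\eps_a\to0$ as $\nu\to\infty$.
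\end{itemize}
\end{lemma}
\noindent{\bf Proof.} (a) Let $r=\lceil\pi^{-1/d}\rceil$. By following a tour of $A$, we can cover it by a connected family of $j\le C(n/r+1)$ blocks of side $r$, containing the block of $0$. There are at most $e^{Cj}$ such families. Split the cubes of a family into $(Ck)^d$ classes with independent marks. The number $X$ of marks in one class satisfies $\bE e^X\le e^{2\pi jr^d}\le e^{Cj}$. Apply Markov's inequality and a union bound.

(b) For $1\le k\le C\log n$, apply (a) to the marks $\{B\not\subset K_M,\ \xi(B)\ge k\}$. They are $C(k+M)$-dependent and have probability at most $Ce^{-c\nu(k+M)^d}$, with $c,C$ depending only on $d,a$. Sum over $k$ with weights $2k+1$ and use Borel--Cantelli. \hfill$\blacksquare$

\medskip
The \emph{crossing law} $\sP^q=\sP^q_y$ is the law of a lifetime $\zeta$ and a path that has density
$$g_q(y)^{-1}e^{-\int_0^\zeta q}\,1\{W_\zeta\in B(y,1)\}$$
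with respect to $d\zeta\otimes\PP_0$. By Jensen's inequality, for any two potentials,
\begin{equation}\label{J}
\sE^q\int_0^\zeta(q-q')\le\log g_{q'}(y)-\log g_q(y).
\end{equation}
Let $\mathcal A$ be the animal of cubes met by the path. Apply the strong Markov property on hitting a cube $B$, and the Harnack inequality to $g_q(\cdot,y)$ on $B$. This gives
\begin{equation}\label{occ}
\sE^q\int_0^\zeta1_B\le C\,\Gamma_q(B)\,\sP^q(B\in\mathcal A).
\end{equation}

The next two lemmas adapt results of Sznitman \cite{Sz95,Sz96} to potentials that change sign. Fix a large constant $C_0=C_0(d,a,\beta)$.

\begin{lemma}[Crossing time]\label{time}
There are $w_0,C_1>0$ such that for each $M$, almost surely, the following holds for all large $L=|y|$. Suppose that $V-w_0\le q\le\beta+1$, and that
\begin{equation}\label{hyp}
\sum_{B\in A}(\Gamma_q(B)-C_0\xi(B)^2)^+\le|A|/\log L\quad\text{for all animals with }|A|\ge L/(2\sqrt d).
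\end{equation}
Then
$$\sE^q\zeta\le C_1L,\qquad\sE^q|\mathcal A|\le C_1L,\qquad\sE^q\int_0^\zeta(1-f_M)\le C_1\eps_ML .$$
For large $\nu$, the constant $C_1$ can be taken independent of $\nu$.
\end{lemma}
The lemma applies in particular to $q=V-\delta f_{M'}+\lambda$, for any $M'$ and $\delta\le\delta_{M'}\wedge w_0$.

\medskip\noindent{\bf Proof.} Replacing $q$ by $q+\lambda$ and letting $\lambda\downarrow0$, we may assume that $\sE^q\zeta<\infty$. By \eqref{occ}, \eqref{hyp} and Lemma \ref{animal},
\begin{equation}\label{t1}
\sE^q\int_0^\zeta(1-f_M)\le C\eps_M\,\sE^q|\mathcal A| .
\end{equation}
Let $\sigma_k$ be the successive times at which $W$ has moved a further distance $1$. Before $\sigma_k$ the path meets at most $Ck$ cubes, and $\EE_0e^{-\sigma_k}=(\EE_0e^{-\sigma_1})^k$. So for small $c$,
$$\sE^q\exp\Big(c|\mathcal A|+\int_0^\zeta(q-1)\Big)\le C/g_q(y)\le e^{CL}.$$
By Jensen's inequality,
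\begin{equation}\label{t2}
\sE^q|\mathcal A|\le CL+C\,\sE^q\zeta .
\end{equation}
Finally, take $q'=V-\delta_Mf_M$ in \eqref{J}. Since $g_{q'}(y)\le e^L$,
\begin{equation}\label{t3}
\delta_M\,\sE^q\int_0^\zeta f_M\le CL+w_0\,\sE^q\zeta .
\end{equation}
The constants $C$ here depend only on $d,a,\beta$. Choose $M_0$ with $\eps_{M_0}$ so small that \eqref{t1} and \eqref{t2} give $\sE^q\int_0^\zeta(1-f_{M_0})\le L+\frac14\sE^q\zeta$. For large $\nu$, the choice $M_0=a$ works. With $w_0=\delta_{M_0}/4$, \eqref{t3} then gives $\sE^q\zeta\le CL$. The other two bounds follow from \eqref{t2} and \eqref{t1}. \hfill$\blacksquare$

\begin{lemma}[Rate of convergence]\label{rate}
Fix $M$ and let $\vartheta=1/(4d+9)$. Almost surely, for all large $|y|$ and all $0\le\delta\le\delta_M\wedge w_0$,
$$\big|\log g_{V-\delta f_M}(y)+\alpha(V-\delta f_M)|y|\big|\le C|y|^{1-\vartheta}.$$
\end{lemma}
\noindent{\bf Proof.} Let $L=|y|$, $\lambda=L^{-\vartheta}$ and $q=V-\delta f_M+\lambda$. Put $X=-\log g_q(y)$ and $\bar X=\bE X\le CL$.

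\step{Fluctuations:} In every environment, $\Gamma_q\le C/\lambda$ by \eqref{Gam}. Also $\sE^q\zeta\le CL/\lambda$, by \eqref{J} with $q'=q-\lambda/2$. Let $t_i$ be the mean time that the crossing spends within distance $M$ of the $i$th unit cube. Then $t_i\le C/\lambda$ by \eqref{occ}, and $\sum t_i\le CL/\lambda$.

By \eqref{J}, resampling $\omega$ in that cube changes $X$ by at most $C\max(t_i,t_i')$, where $t'_i$ refers to the new environment. The Efron--Stein inequality gives $\operatorname{Var}X\le CL/\lambda^2$. So
\begin{equation}\label{cheb}
\bP(|X-\bar X|>L^{1-\vartheta})\le CL^{4\vartheta-1}.
\end{equation}

\step{The mean:} Subadditivity gives $\alpha(q)L\le\bar X+C\log L$. For the converse, keep $L$ and $q$ fixed and tile space by blocks of side $L$. Mark a block unless all its points $x$ satisfy
$$\EE_xe^{-\int_0^{T_{B(x,L)}}q}\le\exp(-\bar X+C'L^{1-\vartheta}),$$
where $C'$ is a large constant. The marks have bounded range of dependence, measured in blocks. By \eqref{pg} and the Lipschitz bound, a block is unmarked if $-\log g_q(x,x')\ge\bar X-L^{1-\vartheta}$ on a net of $CL^{2d\vartheta}$ pairs with $|x-x'|=L$. So by \eqref{cheb} it is marked with probability at most $L^{-1/2}$. By Lemma \ref{animal}(a), the marked fraction of every large animal of blocks is at most $\eps=CL^{-1/(2d)}$.

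Cut a path from $0$ to distance $nL$, with $n$ large, into steps of displacement $L$. Let $j$ be the number of steps that start in unmarked blocks. Let $j'$ be the number of marked blocks in which some step starts. The path lies in an animal of at most $C(j+j')$ blocks, so $j'\le C\eps j$. Jumping from the first to the last visit of each marked block shows that $n\le j+Cj'$. Hence $j\ge(1-C\eps)n$.

By \eqref{Kh}, each stretch between consecutive unmarked steps contributes a factor at most $2$. For $|z|=nL$ we obtain
$$e_q(0,z)\le2\big(2e^{-\bar X+C'L^{1-\vartheta}}\big)^{\lfloor(1-C\eps)n\rfloor-1}.$$
Letting $n\to\infty$ gives $\bar X\le\alpha(q)L+CL^{1-\vartheta}$.

\step{Conclusion:} By Lemma \ref{time}, $\log g_q(y)$ is $C_1L$-Lipschitz in $\delta$ and in $\lambda$. Hence $\alpha(q)$ is $C_1$-Lipschitz in both. So it suffices to have $|X-\bar X|\le L^{1-\vartheta}$ on a net of $CL^{(d+1)\vartheta}$ pairs $(y,\delta)$ in each dyadic range of $L$. This follows from \eqref{cheb} and Borel--Cantelli. \hfill$\blacksquare$

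\section{Proofs of Theorems \ref{T1}--\ref{T3}}
Unless stated otherwise, $t$ is an integer in $(N/2,N]$. If $Q$ is a cube, $\phi_Q$ denotes its principal eigenfunction, normalized to have maximum $1$. We have $u(s,\cdot)\ge e^{-\lambda(Q)s}\phi_Q$. So \eqref{Lip} gives, for $D\ge1$,
\begin{equation}\label{low}
u(s,z)\ge e^{-CD-\lambda(Q)s}\quad\text{if }Q\subset B(0,D),\ |z|\le D .
\end{equation}

\subsection{Proof of Theorem \ref{T1}.}
\step{Upper estimate:} By Markov's inequality and Borel--Cantelli, $U_t\le t^2$ for all large integers $t$.

\step{Lower estimate:} Put $\gamma=\ell^{-1-2/d}\log\ell$ and $D=\gamma^2N$. We first find a nearly optimal cube within distance $D$.

Let $\lambda_1=\inf\{\lambda:F(\lambda)\ge N^{-d}\ell^{-2}\}$, so that $cR^{-2}\le\lambda_1\le\lambda_*$. With probability at least $1-C\ell^{-2}$, no cube of $\cQ$ meeting $B(0,3N)$ has eigenvalue below $\lambda_1$. By Lemma \ref{env}(b), we then have $\mu:=\lambda_1-2h\le\Lambda(3N)-h$.

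Apply Lemma \ref{reg}(a) with $k=\lfloor\ell/(C'\log\ell)\rfloor$. It gives $F(\lambda_1+C\gamma)\ge N^{-d}\ell^{dC'-2}$. The ball $B(0,D)$ contains at least $N^d\ell^{-C}$ independent cubes of $\cQ$, where this last $C$ does not depend on $C'$. Take $C'$ large and use Borel--Cantelli along the powers of $2$. Almost surely, for all large $N$, the bound on $\mu$ holds and there is a cube $Q\subset B(0,D)$ with
$$\lambda(Q)\le\mu+C\gamma .$$

Let $z\in Q$ and $s\le N$. By Lemma \ref{env}(c) and \eqref{S}, the paths that leave $B(z,L)$ contribute at most $e^{-cN}+N^Ce^{-cL-\mu s}$ to $u(s,z)$. Take $L=C''\gamma N$ with $C''$ large. By \eqref{low},
\begin{equation}\label{conf}
u_{B(z,L)}(s,z)\ge\tfrac12u(s,z).
\end{equation}
Splitting the path at time $t-s$ and using \eqref{S} and \eqref{low}, we also get
\begin{equation}\label{dec}
u(t,0)\le N^Ce^{-\mu s}u(t-s,0)\qquad(0\le s\le t).
\end{equation}

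Now let the population breed in $Q$. For a particle in $B(0,1)$, follow one line of descent for time $D$. Then let it branch for time $\sigma$, with killing outside $Q$. Let $Y$ be $e^{-(\beta-\lambda(Q))\sigma}$ times the sum of $\phi_Q$ over the resulting particles. We have $\int\phi_Q\ge c$ because $p(1,\cdot,\cdot)\le C$. So $E^\omega Y\ge e^{-CD}$, and $E^\omega Y^2\le C$ by \eqref{2nd}.

By Lemma \ref{local}, at an integer time $n_0\le CD$ the ball $B(0,1)$ holds as many particles as we need here, namely $e^{CD}$. By Chebyshev's inequality, outside an event of probability $e^{-D}$, the cube $Q$ holds at least
$$J=e^{(\beta-\lambda(Q))\sigma}$$
particles at time $s=n_0+D+\sigma$.

For such a particle at $z$, let $Y'$ count its descendants at time $t$ whose paths stay in $B(z,L)$. By \eqref{conf}, \eqref{2nd} and \eqref{Lip},
$$E^\omega Y'\ge\tfrac12m(t-s,z),\qquad E^\omega Y'^2\le e^{CL}(E^\omega Y')^2 .$$
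Take $\sigma$ to be a large constant times $L$, and apply Chebyshev's inequality to the variables $Y'/E^\omega Y'$. Outside an event of probability $e^{-L}$, we get
$$|Z_t|\ge\tfrac14J\inf_{z\in Q}m(t-s,z)\ge Je^{-CD}m(t-s,0).$$
By \eqref{dec}, $m(t-s,0)\ge N^{-C}e^{-(\beta-\mu)s}m(t,0)$. Hence
$$\log U_t\ge-(\lambda(Q)-\mu)\sigma-CD\ge-C\gamma^2N .$$
The exceptional probabilities are summable over $t$. \hfill$\blacksquare$

\subsection{Proofs of Theorems \ref{T3}(i) and \ref{T2}(i).}
Both proofs use one martingale decomposition, in the spirit of Biggins \cite{Bi}. Start $Z$ from $J$ particles in $B(0,1)$. Put
$$k(s,x,y)=e^{\beta s}p(s,x,y),\qquad k_n(y)=k(n+3,0,y),\qquad Y_t=\langle Z_t,m(1,\cdot)\rangle .$$
Then $|Z_t|\le Y_t\le e^\beta|Z_t|$ and $E^\omega Y_t\asymp Jm(t,0)$. Summing the increments of the martingale $\langle Z_n,m(t+1-n,\cdot)\rangle$, $n\le t$, gives
\begin{equation}\label{mart}
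Y_t-E^\omega Y_t=\sum_{n<t}\int\Delta_n(y)\,m(t-n-1,y)\,dy,
\end{equation}
where $\Delta_n(y)=\langle Z_{n+1},k(1,\cdot,y)\rangle-\langle Z_n,k(2,\cdot,y)\rangle$ does not depend on $t$. Given $Z_n$, it is a sum of independent centered variables. By \eqref{2nd}, its conditional variance is at most $C\langle Z_n,k(2,\cdot,y)\rangle$. With \eqref{H}, this gives
\begin{equation}\label{Del}
E^\omega|\Delta_n(y)|\le C\min\big(Jk_n(y),\sqrt{Jk_n(y)}\big).
\end{equation}

Next, for every $\eps>0$ there is $C_\eps=C_\eps(\omega)$ such that for all $n<t$ and all $y$,
\begin{equation}\label{mm}
m(t-n-1,y)\le C_\eps e^{-(\beta-\eps)n+(\alpha+\eps)|y|}\,m(t,0).
\end{equation}
Indeed, first sending the path to $B(y,1)$ gives $u(s,0)\ge c\,e_V(0,y)u(s,y)$. Now fix a cube $Q$ with $\lambda(Q)\le\eps$. By \eqref{Lip}, $u(s,\cdot)\ge c_\eps u(s,0)\phi_Q$, and so $u(s+s',0)\ge c_\eps e^{-\eps s'}u(s,0)$. These two bounds give \eqref{mm}.

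\step{Proof of Theorem \ref{T3}(i):} Since $\beta\tau_->\alpha$, we can choose a small $\lambda>0$ and $r\in(1/2,1)$ with
$$\frac{\alpha}{\alpha(V+\lambda)}<r<\frac{\beta}{\beta+\lambda}.$$
By \eqref{pg}, $k_n(y)\le C_\eps e^{(\beta+\lambda)n-(\alpha(V+\lambda)-\eps)|y|}$. The right side of \eqref{Del} is at most $C(Jk_n(y))^r$. For small $\eps$, the product of $k_n(y)^r$ and the exponential in \eqref{mm} decays exponentially in both $n$ and $|y|$. Therefore
$$E^\omega\sup_{t\in\mathbb N}\frac{|Y_t-E^\omega Y_t|}{m(t,0)}\le C(\omega)J^r .$$
With $J=1$ this gives $\sup U_t<\infty$. For general $J$, it gives $\inf_t|Z_t|/m(t,0)>0$ with probability at least $1-C(\omega)J^{r-1}$. By Lemma \ref{local}, the original process almost surely has $J$ particles in $B(0,1)$ at some integer time. Apply the Markov property at the first such time and let $J\to\infty$. \hfill$\blacksquare$

\step{Proof of Theorem \ref{T2}(i):} Choose $\tau'$ and $M$ with $\alpha/\beta<\tau'<\tau_M$. Let $\mu=c\rho^{-2}\le\Lambda(3N)$, as in Lemma \ref{env}(a). Let $s_0$ be a power of $\ell$ so large that $\mu s_0^\vartheta\ge\ell^2$. Here we allow $N/4\le t\le N$. We claim that
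\begin{equation}\label{hasty}
k_n(y)\,m(t-n-1,y)\le e^{-c\mu|y|}m(t,0)\qquad\text{if }n<t,\ |y|\ge s_0+n/\tau' .
\end{equation}
Fix a small $\eps>0$. For $|y|\ge\eps N$, the claim follows from \eqref{pg}, $\alpha>0$ and $u(t,0)=e^{-o(N)}$.

Let $|y|<\eps N$. By \eqref{Lip}, $u(N,y)\ge e^{-C\eps N}$. So, as in \eqref{dec},
$$u(t-n,y)\le N^Ce^{-\mu(s-n)}u(t-s,y)\qquad(n\le s\le t).$$
Put $P(s)=\int_{B(y,1)}p(s,0,z)\,dz$. Since $u(t,0)\ge cP(s)u(t-s,y)$, averaging over $s$ gives
\begin{equation}\label{avg}
u(t,0)\ge N^{-C}u(t-n,y)\,e^{-\mu n}\int_n^te^{\mu s}P(s)\,ds .
\end{equation}
By Lemma \ref{time}, the crossing in the potential $V-\mu f_M$ has $\zeta\le t$ with probability at least $1/2$. By concavity, $\alpha(V-\mu f_M)\le\alpha-\mu\tau_M$. So Lemma \ref{rate} gives
\begin{align*}
\int_0^te^{\mu s}P(s)\,ds&\ge\tfrac12g_{V-\mu f_M}(y)\ge\exp\big((\mu\tau_M-\alpha)|y|-C|y|^{1-\vartheta}\big),\\
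\int_0^ne^{\mu s}P(s)\,ds&\le e^{\mu n}g_V(y)\le\exp\big((\mu\tau'-\alpha)|y|+C|y|^{1-\vartheta}\big).
\end{align*}
The second integral is less than half of the first. Insert this in \eqref{avg}, and use $p(n+3,0,y)\le Cg_V(y)\le\exp(-\alpha|y|+C|y|^{1-\vartheta})$. We obtain
$$p(n+3,0,y)\,u(t-n,y)\le N^C\exp\big(-\mu(\tau_M-\tau')|y|+C|y|^{1-\vartheta}\big)\,u(t,0),$$
which proves \eqref{hasty}.

Now estimate \eqref{mart}. In the region of \eqref{hasty}, use the first bound in \eqref{Del}. This region contributes at most $JN^{-3}m(t,0)$ in mean.

In the remaining region, \eqref{mm} and $\alpha<\beta\tau'$ give $m(t-n-1,y)\le e^{Cs_0}m(t,0)$. Also $\int k_n(y)m(t-n-1,y)\,dy=m(t+2,0)$. By the second bound in \eqref{Del} and Cauchy--Schwarz, this region contributes at most $\sqrt J\,N^Ce^{Cs_0}m(t,0)$.

Take $J=\lceil e^{C's_0}\rceil$ with $C'$ large. Then $|Z_t|\ge m(t,0)$ outside an event of probability $CN^{-3}$. By Lemma \ref{local}, the original process has $J$ particles in $B(0,1)$ at a deterministic integer time $n_0\le Cs_0$, for all large $N$. Apply the estimate with $t-n_0$ in place of $t$. By Borel--Cantelli, eventually $|Z_t|\ge m(t-n_0,0)\ge e^{-\beta n_0}m(t,0)$. The upper bound on $U_t$ is in Theorem \ref{T1}. \hfill$\blacksquare$

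\subsection{Proof of Theorem \ref{T2}(ii).}
We show that actual particles travel slowly, and that slow paths carry a small part of the mean.

Let $5\gamma=c\rho^{-2}R^{-d}$ be the gain in Lemma \ref{reg}(b). Thus $\gamma$ now denotes a quantity of order $\ell^{-1-2/d}(\log\ell)^{-2d}$. Fix $0<\theta\le2$ and a small $c'>0$, and put
$$L_1=c'\gamma N,\qquad L=L_1\ell^{-\theta},\qquad L'=L\log\ell .$$
Note that $hN=o(\gamma L)$. Let $\lambda_2=\inf\{\lambda:F(\lambda)\ge(R/L_1)^d(\log\ell)^2\}$, so that $cR^{-2}\le\lambda_2\le\lambda_*$. Consider the following two events.
\begin{itemize}
\item No cube of $\cQ$ meeting $B(0,2L')$ has eigenvalue below $\lambda_2$. This fails with probability at most $C\ell^{-d\theta}(\log\ell)^{d+2}$.
\item Some cube of side $2R$ in $B(0,L_1)$ has eigenvalue at most $\lambda_2-5\gamma$. By Lemma \ref{reg}(b), this fails with probability at most $e^{-c(\log\ell)^2}$.
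\end{itemize}
The failure probabilities tend to $0$. For $\theta>1/d$ they are summable along the powers of $2$. Assume that both events occur. By Lemma \ref{env}(b) and \eqref{low},
\begin{equation}\label{gap}
\Lambda(2L')\ge\lambda_2-h,\qquad u(t,0)\ge e^{-(\lambda_2-4\gamma)t}.
\end{equation}

\step{Step 1: $\log u$ is almost convex in time.} Let $|x|\le N$ and $s_0\in[0,t]$. We claim that either
\begin{equation}\label{alt1}
u(s_0,x)\le N^Ce^{-(\lambda_2-3\gamma)s_0},
\end{equation}
or there is $\mu\in[0,\lambda_2-2\gamma]$ such that
\begin{equation}\label{alt2}
u(s,x)\ge e^{-2hN}e^{-\mu(s-s_0)}u(s_0,x)\quad\text{for all }s\in[0,t].
\end{equation}
Let $O_j$ be $B(0,3N)$ with the closures of all $Q\in\cQ$ with $\lambda(Q)\le jh$ removed, and let $u_j=u_{O_j}$. By Lemma \ref{env}(b), $\lambda(O_j)\ge(j-1)h$ as long as $jh\le2\lambda_*$. Let $J$ be the least integer with $(J-1)h\ge\lambda_2-3\gamma$. Then
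$$u(s_0,x)\le e^{-cN}+u_J(s_0,x)+\sum_{j<J}(u_j-u_{j+1})(s_0,x).$$
If \eqref{alt1} fails, then by \eqref{S} there is $j<J$ with $(u_j-u_{j+1})(s_0,x)\ge u(s_0,x)/(2J)$. Take $\mu=jh$.

For $s\le s_0$, \eqref{S} gives $u_j(s_0,x)\le N^Ce^{-(\mu-h)(s_0-s)}u(s,x)$, and \eqref{alt2} follows.

Now let $s>s_0$. The paths counted by $u_j-u_{j+1}$ reach, by time $s_0$, a point $z\in\bar Q$ with $\lambda(Q)\le\mu+h$. By \eqref{Lip}, $u(r,\cdot)\ge e^{-CR}u(r,z)\phi_Q$ for every $r\ge0$. Therefore
$$u(r+s-s_0,z)\ge e^{-CR-(\mu+h)(s-s_0)}u(r,z).$$
The strong Markov property on reaching $z$ gives \eqref{alt2}.

\step{Step 2: tilted crossings are fast.} Let $\tilde V=V$ on $B(0,L')$ and $\tilde V=\beta$ elsewhere. Choose $\tau_+<\tau''<\tau'<\alpha/\beta$. We claim that for large $N$,
\begin{equation}\label{fast}
\sE^{\tilde V-w}_y\zeta\le\tau''L\qquad\text{for all }|y|=L\text{ and all constants }w\in[0,\lambda_2-\gamma].
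\end{equation}
Let $q=\tilde V-w$. For $\chi^2+\bar\chi^2=1$ we have the localization formula
$$\cE_q(\phi)=\cE_q(\chi\phi)+\cE_q(\bar\chi\phi)-\tfrac12\int(|\nabla\chi|^2+|\nabla\bar\chi|^2)\phi^2 .$$
First use it with a cutoff between the radii $L'$ and $2L'$. By \eqref{gap}, $\cE_q(\phi)\ge\frac\gamma2\|\phi\|^2$. Hence $\Gamma_q\le C/\gamma$ for all cubes.

Next let $S$ be the union of the sparse tiles meeting $B(0,L')$. Take $\chi=0$ on $S$ and $\chi=1$ at distance more than $\ell^2$ from $S$, with both gradients at most $C\ell^{-2}$. Since $\ell^{-4}=o(\gamma)$, the formula gives $\cE_q(\chi\phi)\le2\cE_q(\phi)$. As in \eqref{four}, $\cE_{\tilde V}(\chi\phi)\ge4\lambda_*\|\chi\phi\|^2$, so $\cE_q(\chi\phi)\ge\frac34\cE_V(\chi\phi)$.

By \eqref{Gam} and \eqref{xi}, $\Gamma_q(B)\le C_0\xi(B)^2$ for all cubes farther than $\ell^2$ from $S$. By Lemma \ref{env}(a), an animal with $|A|\ge N^\eta$ contains at most $|A|N^{-\eta}\ell^C$ other cubes. So \eqref{hyp} holds and Lemma \ref{time} applies to $q$.

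The same lemma shows that under $\sP^V$ the path stays in $B(0,L')$ with probability at least $1/2$. Hence $g_q(y)\ge g_V(y)/2$. Use \eqref{J} with $q'=V-\delta f_M$. Since $V-q\le\lambda_*=o(1)$,
$$\delta\,\sE^q\int_0^\zeta f_M\le\big(\alpha-\alpha(V-\delta f_M)+o(1)\big)L .$$
Add the bound $\sE^q\int_0^\zeta(1-f_M)\le C_1\eps_ML$. Taking $M$ large and then $\delta$ small proves \eqref{fast}.

\step{Step 3: slow paths carry little weight.} Let $T=T_{B(0,L)}$. We claim that
\begin{equation}\label{slow}
\EE_0\big[e^{-\int_0^tV};T>\tau'L\big]\le e^{-c\gamma L}u(t,0).
\end{equation}
By \eqref{S} and \eqref{gap}, the event $T>t$ contributes at most $N^Ce^{-3\gamma t}u(t,0)$.

Cover the sphere of radius $L$ by $CL^{d-1}$ balls $B(y,1)$ with $|y|=L$. For integers $k\in[\tau'L-1,t]$ put
$$\pi(y,k)=\EE_0\big[e^{-\int_0^TV};\,k\le T<k+1,\ W_T\in B(y,1)\big].$$
By \eqref{Lip}, it suffices to bound each term $\pi(y,k)u(t-k,y)$. Apply Step 1 with $x=y$ and $s_0=t-k$.

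Suppose \eqref{alt1} holds. Since $\pi(y,k)\le N^Ce^{-(\lambda_2-h)k}$, the term is at most $N^Ce^{-\gamma t}u(t,0)$ by \eqref{gap}.

Suppose \eqref{alt2} holds. The strong Markov property at $T$, then \eqref{J} and \eqref{fast}, give
$$\pi(y,k)e^{(\mu+\gamma)k}\le Cg_{\tilde V-\mu-\gamma}(y)\le Ce^{\gamma\tau''L}g_{\tilde V-\mu}(y).$$
Let $P(s)=\int_{B(y,1)}p(s,0,z)\,dz$ as before. By \eqref{fast}, Markov's inequality and $\tilde V\ge V$,
$$g_{\tilde V-\mu}(y)\le2\int_0^te^{\mu s}P(s)\,ds .$$
On the other hand, \eqref{alt2} gives, for every $s\le t$,
$$u(t,0)\ge cP(s)u(t-s,y)\ge ce^{-2hN}e^{\mu(s-k)}P(s)\,u(t-k,y).$$
Combining the last three displays,
$$\pi(y,k)\,u(t-k,y)\le Ct\,e^{2hN-\gamma(k-\tau''L)}u(t,0).$$
Since $k\ge\tau'L-1$ and $hN=o(\gamma L)$, this proves \eqref{slow}.

\step{Step 4: actual particles are slow.} By \eqref{pg}, the expected number of ancestral lines that leave $B(0,L)$ by time $\tau'L$ is at most
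$$e^{\beta\tau'L}\,\EE_0e^{-\int_0^TV}\le e^{(\beta\tau'-\alpha+o(1))L}\le e^{-cL}.$$
By \eqref{slow}, the expected number of particles at time $t$ on all other lines is at most $e^{-c\gamma L}m(t,0)$. Markov's inequality gives
$$P^\omega\big(U_t>e^{-c\gamma L/2}\big)\le e^{-cL}+e^{-c\gamma L/2},$$
which is summable over $t$. Finally, $\gamma L=t(\log t)^{-2-4/d-\theta+o(1)}$. Take $\theta$ small for the statement in probability, and $\theta$ slightly above $1/d$ for the almost sure one. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{T3}(ii).}
Let $P_*^\omega$ be the law of $Z$ started from one particle with a Gaussian position. Call $z\in\mathbb Z^d$ \emph{regular} if $|Z_t|/m(t+1,z)$ converges in $P_*^\omega$-probability to a limit $Y$ that is not almost surely zero. This notion is unchanged if the Gaussian law is replaced by an equivalent one. It is therefore covariant under lattice shifts and under reflection.

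Suppose $U_t$ converges in $P^\omega$-probability to a limit that is not almost surely zero. Conditioning on no branching before time $1$ shows that $|Z_t|/m(t+1,0)$ converges in $P^\omega_*$-probability. This limit is not almost surely zero, for otherwise the branching property at time $1$ would give $U_t\to0$. So $0$ is regular. If this happens with positive $\bP$-probability, then by ergodicity almost every $\omega$ has a regular point $z$.

Put $w(x)=E_x^\omega Y$. By Fatou's lemma and \eqref{Lip}, $w(x)\le Ce^{C|x-z|}$ for almost every $x$. By the branching property at time $s$, the ratio $|Z_{t+s}|/m(t+1,z)$ converges to $\sum Y_i$, where the $Y_i$ are the limits attached to the particles at time $s$. Hence $m(t+s+1,z)/m(t+1,z)$ converges. By \eqref{mean}, its limit must be $e^{\beta s}$. So $Y=e^{-\beta s}\sum Y_i$, and
$$w(x)=\EE_x\big[e^{-\int_0^sV}w(W_s)\big]\quad\text{for almost every }x .$$
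Thus $w$ has a positive continuous version for which this holds everywhere. By \eqref{H}, $|\log w(x)-\log w(y)|\le C(1+|x-y|)$.

Different regular points give proportional functions $w$. So $\Phi(x)=\log(w(x)/w(0))$ depends only on $\omega$, and it is an additive cocycle under lattice shifts. For $x\in\mathbb Z^d$, reflection symmetry gives $\bE\Phi(x)=\bE\Phi(-x)=-\bE\Phi(x)$, so $\bE\Phi(x)=0$. The ergodic theorem in rational directions and the Lipschitz bound then give $\Phi(x)=o(|x|)$. Optional stopping at $T=T_{B(0,L)}$ and \eqref{ann} yield
$$1=\EE_0\big[e^{-\int_0^TV}e^{\Phi(W_T)}\big]\le e^{-cL+o(L)},$$
a contradiction. \hfill$\blacksquare$

\section{Appendix: Proof of Proposition \ref{P}}
Write $L=|y|$. A constant potential $r>0$ has exponent $\sqrt{2r}$.

\step{Bounds on $\alpha$:} Positivity follows from \eqref{ann}. Since $\log g_q$ is convex in $q$, Jensen's inequality gives $\bE\log g_V(y)\ge\log g_{\beta\kappa}(y)$. So $\alpha\le\sqrt{2\beta\kappa}$.

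\step{$\tau_-\le\tau_+<\infty$:} Use \eqref{J} with $q=V$, first with $q'=V+\lambda$ and then with $q'=V-\delta f_M$. With Lemma \ref{time}, this gives
$$\tau_-\le\liminf\sE^V\zeta/L\le\tau_M+C_1\eps_M .$$
Let $M\to\infty$, noting that $\tau_M$ is nondecreasing in $M$. Next use \eqref{J} with $q=V-\delta f_M$ and $q'=V$. For small $\delta>0$ it gives
\begin{equation}\label{tM}
\tau_M\le\liminf\sE^{V-\delta f_M}\zeta/L\le C_1 .
\end{equation}

\step{$\tau_-\ge1/\alpha$:} Bounds of this kind are associated with the variational formula of Schroeder and Rue\ss; see \cite{Ru}. Here is a direct proof. Let $q=V+\lambda$ with $\lambda>0$, let $B_1=B(0,1)$ and $B_2=B(Le_1,1)$, and put $h_i=h_q^{B_i}$. These functions lie in $H^2$ and decay exponentially, and $f=\log(h_2/h_1)$ is bounded. Put $I=\int_{B_1}h_2=\int_{B_2}h_1$.

The vector field $j=h_1h_2\nabla f$ has divergence $2h_21_{B_1}-2h_11_{B_2}$. Also $f=\alpha(q)L+o(L)$ on $B_2$ and $f=-\alpha(q)L+o(L)$ on $B_1$. Integrating the divergence against $x_1$ and against $f$ gives
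$$\int h_1h_2\,\partial_1f=2I(L+O(1)),\qquad\int h_1h_2|\nabla f|^2=4I(\alpha(q)+o(1))L .$$
By Cauchy--Schwarz, $I^{-1}\int h_1h_2\ge L/(\alpha(q)+o(1))$. The left side equals $-\partial_\lambda\log I$, and $\log I$ is convex in $\lambda$. Hence $\alpha(V+\lambda)-\alpha\ge\lambda/\alpha(V+\lambda)$. Divide by $\lambda$ and let $\lambda\downarrow0$.

\step{Large $\nu$:} Use \eqref{J} with $q=V-\delta f_M$ and a constant $q'=r\in(0,\beta]$. Since $V=\beta-\beta(1-f_a)$, Lemma \ref{time} gives
$$(\beta-\delta-r)\,\sE^q\zeta\le\big(\alpha(q)-\sqrt{2r}+\beta C_1\eps_a+o(1)\big)L .$$
The choice $\delta=0$, $r=\beta$ shows that $\alpha\to\sqrt{2\beta}$ as $\nu\to\infty$. For $r<\beta$, use \eqref{tM} and let $\delta\downarrow0$ and then $M\uparrow\infty$. This gives
$$(\beta-r)\tau_+\le\sqrt{2\beta}-\sqrt{2r}+\beta C_1\eps_a .$$
Letting $\nu\to\infty$ and then $r\uparrow\beta$ gives $\limsup\tau_+\le1/\sqrt{2\beta}$. Together with $\tau_+\ge1/\alpha$, this proves $\beta\tau_+/\alpha\to1/2$.

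\step{Dimension one:} Let $G=G_q$ be the Green kernel of $q=V-\delta f_M+\lambda$. Take $\delta$ so small that $\alpha(q)>0$. For $x\le z\le y$ we have $G(x,z)G(z,y)=G(z,z)G(x,y)$. So the mean lifetime of a crossing from $0$ to a point $y>0$ is
$$\int\frac{G(0,z)G(z,y)}{G(0,y)}\,dz=\int_0^yG(z,z)\,dz+\int_{-\infty}^0\frac{G(0,z)^2}{G(0,0)}\,dz+\int_y^\infty\frac{G(y,z)^2}{G(y,y)}\,dz .$$
The last two terms are finite, and the last one is stationary in $y$. Since $\sE^q\zeta$ is an average of these quantities over the target ball, the ergodic theorem gives $\liminf\sE^q\zeta/L=\bE G_q(0,0)$. By \eqref{tM} and \eqref{J},
$$\tau_M\le\bE G_{V-\delta f_M}(0,0),\qquad\alpha(V+\lambda)-\alpha\ge\lambda\,\bE G_{V+\lambda}(0,0).$$
Now $1/G_q(0,0)=\inf\{\cE_q(\phi):\phi(0)=1\}$. So \eqref{Kh} gives
$$G_{V-\delta f_M}(0,0)\le\big(1-\delta/(2\delta_M)\big)^{-1}G_V(0,0).$$
Letting $\delta,\lambda\downarrow0$, we obtain $\tau_+\le\bE G_V(0,0)\le\tau_-$. \hfill$\blacksquare$

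\end{document}
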